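\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}

\DeclareMathOperator{\depth}{depth}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[The normalized depth function of edge ideals]{Dominating Sets and the Normalized Depth Function of Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erey, Herzog, Hibi and Saeedi Madani conjectured that the normalized depth function $g$ of squarefree powers is nonincreasing. This is false for cubic ideals and open for edge ideals. For every graph and every field, we prove the conjecture on the first half of the interval where $g$ is positive: if $\mu$ is the first zero of $g$, then $g(k+1)\le g(k)$ whenever $2k\le \mu+1$. For all exponents we prove that $g(k)\ge\min_{j\ge1}\{g(k+j)+j-1\}$. As a consequence, the conjecture holds for the first four squarefree powers of every edge ideal.
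\end{abstract}

\maketitle

\section*{Introduction}

Squarefree powers of edge ideals turn questions about free resolutions into questions about matchings. In this paper, we compare the depths of consecutive squarefree powers for an arbitrary graph. Our method is to apply alternating paths and Hall's theorem directly to the cochains in Hochster's formulas.

Let $G$ be a graph without isolated vertices, with edge ideal $I(G)\subset S=K[x_v:v\in V(G)]$ and matching number $\nu(G)$. The \emph{$k$-th squarefree power} $I(G)^{[k]}$ is generated by the products of the vertices of $k$ disjoint edges; see \cite{BHZN,EHHM1}. Erey, Herzog, Hibi and Saeedi Madani \cite{EHHM2} introduced the \emph{normalized depth function}
\[
g_G(k)=\depth\big(S/I(G)^{[k]}\big)-(2k-1),\qquad 1\le k\le\nu(G).
\]
They proved that $g_G\ge0$, that $g_G(\nu(G))=0$, and that $g_G(1)=0$ forces $g_G=0$. They conjectured that $g_G$, and its analogue for any squarefree monomial ideal, is nonincreasing.

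Seyed Fakhari \cite{SF} disproved the general conjecture with cubic ideals, and Shah and Wani \cite{SW} found a squarefree strongly stable counterexample. For edge ideals, the conjecture is known for special classes, such as forests \cite{CFL} and whiskered cycles \cite{GS}; see also \cite{FHH,DRS}. For ordinary powers of edge ideals, the monotonicity of the depth was recently established in \cite{Ord}.

Our starting point is the work of Navarra, Qureshi and Veer \cite{NQV}. They compute the projective dimension of the squarefree powers of $t$-path ideals of paths, obtaining the nonzero Betti numbers from links and deletions in the Alexander dual. For $t=2$ their formula reads $g_{P_n}(k)=\max\{\lceil n/3\rceil-k,0\}$. No such formula is possible for all graphs, since already $g_G(1)$ can depend on $K$. We show that one can nevertheless transfer nonvanishing of cohomology from one power to the next.

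Let $\mu(G)$ be the least $k$ with $g_G(k)=0$. Our main result is the following.

\begin{Theorem}[Theorem \ref{thm:main}]
Let $G$ be a graph without isolated vertices and $1\le k<\nu(G)$. If $g_G(k+1)>g_G(k)$, then
\[
k+2\le\mu(G)\le 2k-2.
\]
\end{Theorem}

Thus $g_G$ is nonincreasing on the first half of the interval where it is positive. In particular, it is nonincreasing on the first four exponents for every graph, and on the exponents up to $n/(4\Delta)$ for a graph with $n$ vertices and maximum degree $\Delta$ (Corollary \ref{cor:final}).

We do not settle the conjecture for $\mu(G)/2+1\le k\le\mu(G)-2$. Our second result applies to these exponents as well. It says that any increase must be followed by a drop which makes up for the exponents skipped.

\begin{Theorem}[Theorem \ref{thm:envelope}, Corollary \ref{cor:exceptions}]
Let $G$ be a graph without isolated vertices and $1\le k<\nu(G)$. Then there is $j\ge1$ with $k+j\le\nu(G)$ and
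\[
g_G(k+j)\le g_G(k)-(j-1).
\]
Consequently, at most $g_G(k)$ exponents $m>k$ satisfy $g_G(m)>g_G(k)$.
\end{Theorem}

To prove the main theorem, we suppose that $g_G(k+1)>g_G(k)$, and we take a maximal face $F$ whose link realizes the depth of $S/I(G)^{[k]}$. We show that $F$ dominates $G$. From $F$ we then build a cocycle which gives $\mu(G)\le k-1+|B|$ for an independent set $B\subseteq F$. If $|B|\ge k$, then Hall's condition for $B$ fails on every face containing $F$, and this reduces the problem to smaller graphs.

The paper is organized as follows. Section \ref{sec:prelim} expresses the depth through exterior cochains. In Section \ref{sec:edge} we attach a complex to each edge and lift its cocycles. Section \ref{sec:deletion} proves the second theorem by deleting edges; for $k=1$ the exact sequence used there is the one of Meshulam \cite{Mes}. Section \ref{sec:main} proves the main theorem. It uses P\'osa's partition of a graph into cycles \cite{Posa} and the decomposition of Dulmage and Mendelsohn \cite{DM}. Filtrations coming from matching theory have been used for other problems in \cite{LSW,DG}, and exterior classes attached to cycles appear for whisker graphs in \cite{GS}.

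\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and collects the elementary facts that we need.

\subsection*{Graph Theory.}
Graphs are finite and simple. Unless stated otherwise, they may have isolated vertices or be empty. Let $G$ be a graph on $V$. For $W\subseteq V$, we write $\nu(W)$ for the matching number of the induced subgraph $G[W]$, and we abbreviate $W\cup\{v\}$ and $W\setminus\{v\}$ to $W+v$ and $W-v$. The set of vertices with a neighbor in $W$ is $N(W)$, and $N[W]=W\cup N(W)$. The set $W$ is \emph{dominating} if $N[W]=V$. We put $G-W=G[V\setminus W]$, while $G\setminus uv$ is obtained by deleting only the edge $uv$.

A \emph{star} is a graph $K_{1,s}$ with $s\ge1$, and a \emph{star forest} is a disjoint union of stars. A minimal set of edges covering all vertices is a star forest. Hence a graph without isolated vertices has a spanning star forest, necessarily with at most $\nu(G)$ stars.

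\begin{Lemma}\label{lem:match}
Let $W\subseteq V$, and let $u,v,x$ be distinct vertices outside $W$.
\begin{enumerate}
\item If $\nu(W+u+v)=\nu(W)+2$ and $\nu(W+x)=\nu(W)+1$, then $\nu(W+x+u)$ or $\nu(W+x+v)$ equals $\nu(W)+2$.
\item If $uv$ is an edge, $\nu(W+v)\ge k>\nu(W+u)$ and $\nu(W+x+u)\ge k$, then $\nu(W+x+u+v)\ge k+1$.
\item If a maximum matching $M$ of $G[W]$ covers $y$ and $\nu(W-y)=\nu(W)$, then $G[W]$ has a matching with vertex set $V(M)-y+z$ for some $z\in W\setminus V(M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take maximum matchings $M$ of $W+x$ and $M'$ of $W+u+v$. Some component $P$ of $M\triangle M'$ is an $M$-augmenting path. If $P$ misses $u$ or $v$, then $M\triangle P$ proves the claim. Otherwise $u,v$ are the ends of $P$, and $M'\triangle P$ is a matching of size $\nu(W)+1$ in $W$, which is impossible.

(2) If $\nu(W+x)\ge k$, add the edge $uv$. Otherwise take $k$-matchings $M$ in $W+v$ and $M'$ in $W+x+u$. Then $M'$ covers $u$, so $u$ is an end of a path component $P$ of $M\triangle M'$. If $P$ is $M$-augmenting, we are done. If not, its other end $z$ is covered by $M$ and not by $M'$. For $z=v$, the $k$-matching $M\triangle P$ lies in $W+u$. For $z\ne v$, the $k$-matching $M'\triangle P$ lies in $W+x$. Both are impossible.

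(3) Take a maximum matching $M'$ of $W-y$, and switch $M$ along the component of $M\triangle M'$ containing $y$. This component is a path of even length.
\end{proof}

\begin{Lemma}\label{lem:stars}
Let $T\subseteq G$ be a star forest with $k<\nu(G)$ stars. Then $G$ contains a star forest with $k+1$ stars which covers $V(T)$.
\end{Lemma}

\begin{proof}
Fix a $(k+1)$-matching $M^*$. Among the star forests with $k$ stars covering $V(T)$, choose $T'$ with the most edges of $M^*$. Let $M$ consist of one edge from each star of $T'$, including all edges of $M^*$ in $T'$. Some edge $xy\in M^*$ has $x\notin V(M)$, and this edge is not in $T'$. Deleting $x$ from $T'$, if it occurs there, leaves a forest $T''$ with $k$ stars and the same edges of $M^*$.

If $y$ were a center of a star of $T''$ (both ends of a single edge count as centers), adding $xy$ would contradict the choice of $T'$. So deleting $y$ from $T''$ still leaves $k$ stars, and we add $xy$ as a new star.
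\end{proof}

\subsection*{Combinatorial Topology.}
Let $E$ be the exterior algebra over $K$ with generators $e_v$, $v\in V$, and monomial basis $e_W$, $W\subseteq V$. Put $\ell_W=\sum_{v\in W}e_v$ and $\ell=\ell_V$. The \emph{support} of an element of $E$ is the family of those $W$ for which $e_W$ occurs in it. Let $\iota_w$ be the left contraction with $\iota_w(e_v)=\delta_{vw}$. Then
\begin{equation}\label{eq:homotopy}
\ell_W\,\iota_w(\omega)+\iota_w(\ell_W\,\omega)=\omega\qquad\text{for } w\in W,\ \omega\in E.
\end{equation}

A family $\cA\subseteq 2^V$ is \emph{convex} if it contains every set lying between two of its members. In that case $C(\cA)$ denotes the span of the $e_W$ with $W\in\cA$, graded by $|W|$. Its differential is left multiplication by $\ell$, with the terms outside $\cA$ discarded. We write $H^q(\cA)$ for its cohomology. Adding a fixed set $X$, disjoint from all members, to each member shifts the cohomology by $|X|$. By \eqref{eq:homotopy}, a convex family closed under adding and removing some vertex $w$ is acyclic.

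If $\cB$ is upward closed in $\cA$, there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^{q-1}(\cA\setminus\cB)\to H^q(\cB)\to H^q(\cA)\to H^q(\cA\setminus\cB)\to\cdots.
\end{equation}
If $\cB$ is also downward closed in $\cA$, then $C(\cB)$ is a direct summand of $C(\cA)$.

\subsection*{Commutative Algebra.}
The following notation is used throughout.

\begin{Notation}
For $k\ge0$ and $F\subseteq V$, put
\[
\cJ_k(G,F)=\{W: F\subseteq W\subseteq V,\ \nu(W)\ge k\},\qquad \cJ_k(G)=\cJ_k(G,\emptyset),
\]
\[
d_G(k)=\min\{q: H^q(\cJ_k(G,F))\ne0\text{ for some }F\},\qquad g_G(k)=d_G(k)-2k.
\]
Thus $g_G(0)=|V|$, and $g_G(k)=\infty$ for $k>\nu(G)$. For $k\le\nu(G)$, the choice $F=V$ gives $d_G(k)\le|V|$.
\end{Notation}

Let $1\le k\le\nu(G)$. The Stanley--Reisner complex of $I(G)^{[k]}$ is $\Gamma=\{W:\nu(W)<k\}$. For $F\ne V$, sequence \eqref{eq:les} gives $H^q(\cJ_k(G,F))\cong\widetilde H^{q-|F|-2}(\operatorname{lk}_\Gamma F;K)$, where both sides vanish if $F\notin\Gamma$. Hochster's formula for local cohomology \cite[Theorem 5.3.8]{BH} therefore shows that
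\[
d_G(k)=\depth\big(S/I(G)^{[k]}\big)+1.
\]
So $g_G$ extends the function of the introduction. Similarly, Hochster's formula for Betti numbers \cite[Theorem 5.5.1]{BH} and the Auslander--Buchsbaum formula give
\begin{equation}\label{eq:betti}
d_G(k)=\min\{|U|+q: U\subseteq V,\ H^q(\cJ_k(G-U))\ne0\}.
\end{equation}
This is trivially true for $k=0$ and $k>\nu(G)$ as well. It follows that
\begin{equation}\label{eq:vertexdel}
g_G(k)\le g_{G-U}(k)+|U|,
\end{equation}
with equality if $U$ consists of isolated vertices.

A \emph{linear cocycle of level $m$} on $G$ is a nonzero $\omega\in E$ with $\ell\omega=0$ whose support consists of vertex sets of $m$-matchings. By \eqref{eq:betti}, one exists if and only if $g_G(m)=0$; compare \cite[Section 2]{EHHM2}. Given a partition $V=\bigsqcup V_i$, a product of linear cocycles on the graphs $G[V_i]$ is a linear cocycle on $G$, and the levels add. A star with center $c$ and set of leaves $Q$ carries the linear cocycle $e_c\ell_Q$ of level one. Hence a spanning star forest with $m$ stars gives $g_G(m)=0$. For $G$ without isolated vertices, the number
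\[
\mu(G)=\min\{m\ge0:g_G(m)=0\}
\]
is therefore at most $\nu(G)$. It is zero only for the empty graph.

\section{The complex of an edge}\label{sec:edge}

In this section, we fix $k\ge1$ and study classes of degree $p$ when $d_G(k+1)>p+2$. For $p=d_G(k)$, this assumption says precisely that $g_G(k+1)>g_G(k)$.

Let $uv$ be an edge, $V_0=V-u-v$ and $\ell_0=\ell_{V_0}$. For $F\subseteq V_0$, consider the convex family
\[
\cL_k(uv,F)=\{W: F\subseteq W\subseteq V_0,\ \nu(W)=\nu(W+u)=\nu(W+v)=k-1\}.
\]
For example, $\cL_1(uv,\emptyset)$ is the independence complex of $G-N[\{u,v\}]$.

\begin{Lemma}\label{lem:projection}
Taking the coefficient of $e_ue_v$ and discarding the terms outside $\cL_k(uv,F)$ defines a chain map $\pi:C(\cJ_k(G,F))\to C(\cL_k(uv,F))$ of degree $-2$.
\end{Lemma}

\begin{proof}
It suffices to show that the sets $W+u+v$ with $W\in\cL_k(uv,F)$ form a downward closed subfamily of $\cJ_k(G,F)$. A member of $\cJ_k(G,F)$ contained in such a set must contain $u$ and $v$. Write it as $W_1+u+v$. Then $\nu(W_1)\ge k-2$, and we need $\nu(W_1)=k-1$. If this fails, there are $W_1\subseteq W_2\subset W_2+x\subseteq W$ with $\nu(W_2)=k-2$ and $\nu(W_2+x)=k-1$. Lemma \ref{lem:match}(1), applied to $W_2$, gives $\nu(W+u)\ge k$ or $\nu(W+v)\ge k$, a contradiction.
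\end{proof}

The next lemma lifts cocycles along $\pi$. Its last part is what allows us to pass from an edge to a vertex.

\begin{Lemma}\label{lem:lift}
Suppose that $d_G(k+1)>p+2$, and let $\alpha$ be a cocycle of degree $p-2$ in $C(\cL_k(uv,F))$. Then $C(\cJ_k(G,F))$ contains a cocycle
\[
\hat\alpha=e_ue_v\alpha+e_u\beta_u+e_v\beta_v,
\]
where $\beta_u,\beta_v$ involve neither $e_u$ nor $e_v$. In particular, $\pi(\hat\alpha)=\alpha$.

If some $w\in V_0\setminus F$ lies in no set of the support of $\alpha$, then $\hat\alpha$ can be chosen as a sum of two cocycles of $C(\cJ_k(G,F))$, one divisible by $e_u$ and the other by $e_v$.
\end{Lemma}

\begin{proof}
Among the sets $W$ with $F\subseteq W\subseteq V_0$, consider the upward closed families
\[
\cA_u=\{\nu(W+u)\ge k\},\quad \cA_v=\{\nu(W+v)\ge k\},\quad \cA_{uv}=\{\nu(W+u+v)\ge k+1\}.
\]
Note that $\cA_{uv}\subseteq\cA_u\cap\cA_v$. Since $\alpha$ is a cocycle, $\ell_0\alpha$ is supported on $\cA_u\cup\cA_v$. Write $\ell_0\alpha=\beta'_u-\beta'_v$, with $\beta'_u$ supported on $\cA_u$ and $\beta'_v$ on $\cA_v\setminus\cA_u$.

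We have $\ell_0\beta'_u=\ell_0\beta'_v$. Each set in the support of this element lies in $\cA_u$ and has the form $W+x$ with $W\in\cA_v\setminus\cA_u$. By Lemma \ref{lem:match}(2), it lies in $\cA_{uv}$. Since
\[
H^p(\cA_{uv})\cong H^{p+2}(\cJ_{k+1}(G,F+u+v))=0,
\]
there is $\eta\in C(\cA_{uv})$ with $\ell_0\eta=\ell_0\beta'_u$. Put $\beta_u=\beta'_u-\eta$ and $\beta_v=\beta'_v-\eta$. These elements are supported on $\cA_u$ and $\cA_v$ respectively, and both are annihilated by $\ell_0$. Hence $\hat\alpha\in C(\cJ_k(G,F))$ and
\[
\ell\hat\alpha=e_ue_v(\ell_0\alpha-\beta_u+\beta_v)=0.
\]

Now let $w$ be as in the last assertion, and put $\zeta=\iota_w\beta_u$. Then $\ell_0\zeta=\beta_u$ by \eqref{eq:homotopy}. Every set $W$ in the support of $\zeta$ contains $F$ and satisfies $\nu(W+u+v)\ge k$. Indeed, this is clear for $\iota_w\eta$, and the support of $\iota_w\beta'_u$ is contained in that of $\alpha$. So $e_u\beta_u+e_ue_v\zeta$ is a cocycle of $C(\cJ_k(G,F))$ divisible by $e_u$. Its difference with $\hat\alpha$ is divisible by $e_v$.
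\end{proof}

\begin{Corollary}\label{cor:three}
Suppose that $d_G(k+1)>p+2$ and $H^{p-2}(\cL_k(uv,F))\ne0$. Then $H^p(\cJ_k(G,F))\neq0$. If moreover $w\in V_0\setminus F$ is adjacent to $u$ or $v$, then some nonzero class in $H^p(\cJ_k(G,F))$ is represented by a cocycle divisible by one of $e_u,e_v,e_w$.
\end{Corollary}

\begin{proof}
The first assertion follows from Lemmas \ref{lem:projection} and \ref{lem:lift}. If $W\in\cL_k(uv,F)$ and $w\notin W$, then $W+w+u$ or $W+w+v$ contains a $k$-matching, so $W+w\notin\cL_k(uv,F)$. Thus $C(\cL_k(uv,F))$ splits according to whether $w\in W$. Choose a cocycle $\alpha$ of degree $p-2$ with nonzero class in one of the two summands.

If $\alpha$ is divisible by $e_w$, apply Lemma \ref{lem:lift} with $F+w$ in place of $F$. Otherwise apply the last part of that lemma. In both cases $[\hat\alpha]\neq0$, because $\pi(\hat\alpha)=\alpha$.
\end{proof}

We now give a condition which guarantees that some edge at a given vertex has nonzero cohomology.

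\begin{Lemma}\label{lem:vertex}
Let $F\subseteq V$ and $v\notin N[F]$. Suppose that
\[
d_G(k+1)>p+2,\qquad H^p(\cJ_k(G,F))\ne0,\qquad H^p(\cJ_k(G,F+v))=0.
\]
Then $H^{p-2}(\cL_k(uv,F))\ne0$ for some neighbor $u$ of $v$.
\end{Lemma}

\begin{proof}
Put $\ell'=\ell-e_v$ and $\cA=\{W:F\subseteq W\subseteq V-v,\ \nu(W+v)\ge k\}$. Let $\cY$ consist of those $W\in\cA$ such that $\nu(W)=k-1$ and no maximum matching of $G[W]$ misses two vertices of $W\cap N(v)$. This family is downward closed in $\cA$.

\medskip
\noindent\textbf{Step 1: $H^{p-1}(\cY)\ne0$.}
Suppose otherwise. Let $\omega=\omega_0+e_v\omega_1$ be a cocycle of degree $p$ in $C(\cJ_k(G,F))$, where $\omega_0,\omega_1$ do not involve $e_v$. We show that $\omega$ is a coboundary.

The equation $\ell\omega=0$ gives $\omega_0=\ell'\omega_1$, so $\omega=\ell\omega_1$. The element $\omega_1$ is supported on $\cA$. Its restriction to $\cY$ is a cocycle, since $\omega_0$ has no terms in $\cY$. Hence $\omega_1$ agrees on $\cY$ with $\ell'\rho$ for some $\rho\in C(\cY)$. Subtracting $\ell'\rho$ from $\omega_1$ changes $\omega$ by the coboundary $\ell(e_v\rho)$. Deleting from $\omega_1$ the terms with $\nu(W)\ge k$ also changes $\omega$ by a coboundary.

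We may thus assume that each $W$ in the support of $\omega_1$ has $\nu(W)=k-1$ and has a maximum matching $M$ missing two vertices of $W\cap N(v)$. A set in the support of $\omega_0$ has the form $W+x$ with such a $W$, and $\nu(W+x)=k$. An $M$-augmenting path in $W+x$ has $x$ as one end. So the augmented matching still misses a vertex of $W\cap N(v)$, and $\nu(W+x+v)=k+1$.

Therefore $e_v\omega_0$ is a cocycle of degree $p+1$ in $C(\cJ_{k+1}(G,F+v))$, and hence a coboundary. This gives $\omega_0=\ell'\tau$, where $\tau$ is supported on sets $F\subseteq W\subseteq V-v$ with $\nu(W+v)\ge k+1$. In particular, $\tau\in C(\cJ_k(G,F))$. Finally, $\omega-\ell\tau=e_v(\omega_1-\tau)$ is a cocycle of $C(\cJ_k(G,F+v))$, so it is a coboundary. This contradicts $H^p(\cJ_k(G,F))\ne0$.

\medskip
\noindent\textbf{Step 2: Splitting $\cY$.}
For $u\in N(v)$, let $\cY_u=\{W\in\cY: u\in W,\ \nu(W-u)=k-1\}$. These families cover $\cY$ and are upward closed in $\cY$. We claim that they are also downward closed in $\cY$.

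Let $W_1\subseteq W$ with $W_1\in\cY$ and $W\in\cY_u$. Choose a $(k-1)$-matching $M$ in $W_1$ missing some $s\in W_1\cap N(v)$. If $s=u$, we are done. Otherwise $M$ covers $u$, because $W\in\cY$. Lemma \ref{lem:match}(3) gives a maximum matching of $G[W]$ with vertex set $V(M)-u+z$. It cannot miss both $u$ and $s$, so $z=s$. This matching lies in $W_1-u$, and hence $W_1\in\cY_u$.

It follows that $C(\cY)$ is a direct sum of complexes, each of which is a direct summand of some $C(\cY_u)$. Thus $H^{p-1}(\cY_u)\ne0$ for some $u$.

\medskip
\noindent\textbf{Step 3: $\cY_u=\{W+u:W\in\cL_k(uv,F)\}$.}
Recall that $u\notin F$. Let $W+u\in\cY_u$ with $u\notin W$. If $\nu(W+v)=k$, then a $(k-1)$-matching in $W$ misses a vertex of $W\cap N(v)$ as well as $u$, which is excluded. So $W\in\cL_k(uv,F)$.

Conversely, let $W\in\cL_k(uv,F)$, and suppose that a maximum matching of $G[W+u]$ misses two neighbors of $v$ in $W+u$. Applying Lemma \ref{lem:match}(3) if it covers $u$, we get a $(k-1)$-matching in $W$ which misses a vertex of $W\cap N(v)$. This contradicts $\nu(W+v)=k-1$. Hence $W+u\in\cY_u$, and the lemma follows.
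\end{proof}

\section{From edge deletion to later squarefree powers}\label{sec:deletion}

In this section, we show that the function
\[
g^*_G(m)=\min_{j\ge0}\{g_G(m+j)+j\}
\]
cannot decrease when an edge is deleted. This allows us to reduce the second theorem of the introduction to star forests.

Let $uv$ be an edge, $m\ge1$ and $F\subseteq V$. Put $\cL=\cL_m(uv,F-u-v)$, and let $\cP$ consist of those $W\in\cL$ for which every $m$-matching in $W+u+v$ uses the edge $uv$. Then
\[
\cJ_m(G,F)\setminus\cJ_m(G\setminus uv,F)=\{W+u+v:W\in\cP\}.
\]
So \eqref{eq:les} gives an exact sequence
\begin{equation}\label{eq:edge}
H^{q-3}(\cP)\to H^q(\cJ_m(G\setminus uv,F))\to H^q(\cJ_m(G,F))\to H^{q-2}(\cP).
\end{equation}

\begin{Proposition}\label{prop:deletion}
For every edge $uv$ and every $m\ge1$, we have
\[
g_{G\setminus uv}(m)\ge\min\{g_G(m),\ g_G(m+1)+1\}.
\]
Consequently, $g^*_G(m)\le g^*_{G'}(m)+|V(G)|-|V(G')|$ for every subgraph $G'$ of $G$.
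\end{Proposition}

\begin{proof}
The family $\cP$ is downward closed in $\cL$. It is also upward closed. Indeed, let $W\subseteq W'$ be in $\cL$ with $W'\notin\cP$, and let $M$ be a maximum matching of $G[W]$. There is an $M$-augmenting path in $W'+u+v$ which avoids the edge $uv$. Since $\nu(W'+u)=\nu(W'+v)=m-1$, this path contains $u$ and $v$, so these are its ends. Its other vertices lie in $V(M)\subseteq W$. Hence $W\notin\cP$.

Thus $C(\cP)$ is a direct summand of $C(\cL)$. By Corollary \ref{cor:three} with $p=q-1$, if $H^{q-3}(\cP)\ne0$, then $d_G(m+1)\le q+1$ or $d_G(m)\le q-1$. Now \eqref{eq:edge} gives
\[
d_{G\setminus uv}(m)\ge\min\{d_G(m),\ d_G(m+1)-1\},
\]
which is the first assertion. It implies $g^*_{G\setminus uv}(m)\ge g^*_G(m)$. The second assertion follows from this and \eqref{eq:vertexdel}.
\end{proof}

\begin{Example}
Let $G$ be obtained by joining the centers $u,v$ of two copies of $K_{1,2}$. Then $g_G(1)=2$, $g_G(2)=0$ and $g_{G\setminus uv}(1)=1$. So $g$ itself can decrease when an edge is deleted, and the bound of Proposition \ref{prop:deletion} is attained.
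\end{Example}

\begin{Theorem}\label{thm:envelope}
For every graph $G$ and $1\le k<\nu(G)$, we have
\[
g_G(k)\ge\min_{j\ge1}\{g_G(k+j)+j-1\}.
\]
\end{Theorem}

\begin{proof}
Suppose that $g^*_G(k+1)>g_G(k)$. Choose a subgraph $G'$, minimal under inclusion, such that
\begin{equation}\label{eq:minimal}
g_{G'}(k)+|V(G)|-|V(G')|\le g_G(k).
\end{equation}
Put $p=d_{G'}(k)$. Proposition \ref{prop:deletion} gives $g_{G'}(k+1)>g_{G'}(k)$, that is, $d_{G'}(k+1)>p+2$. In Steps 1 and 2 we apply Section \ref{sec:edge} to $G'$ with $F=\emptyset$, and $\ell$ means $\ell_{V(G')}$.

By minimality and \eqref{eq:betti}, we have $H^p(\cJ_k(G'))\ne0$. In particular, $G'$ has no isolated vertices. Also $H^p(\cJ_k(G''))=0$ for every proper spanning subgraph $G''$ of $G'$. For each edge $uv$, the last map in \eqref{eq:edge} factors through $\pi$. Hence
\begin{equation}\label{eq:injective}
\pi:H^p(\cJ_k(G'))\to H^{p-2}(\cL_k(uv,\emptyset))\quad\text{is injective.}
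\end{equation}
Call a vertex $u$ \emph{local} if some nonzero class in $H^p(\cJ_k(G'))$ is represented by a cocycle divisible by $e_u$.

\medskip
\noindent\textbf{Step 1: Every neighbor of a local vertex is a leaf.}
Let $\omega$ be such a cocycle for $u$, and let $v$ be a neighbor of $u$. Put $\alpha=\pi(\omega)$, and take $\hat\alpha$ from Lemma \ref{lem:lift}. By \eqref{eq:injective}, we have $\hat\alpha-\omega=\ell\xi$ with $\xi\in C(\cJ_k(G'))$. Let $\sigma$ be the sum of the terms of $\xi$ not involving $e_u$. Then $e_v\beta_v=(\ell-e_u)\sigma$, so the class of $\omega$ is represented by
\[
\hat\alpha-\ell\sigma=e_ue_v\alpha+e_u\beta_u-e_u\sigma.
\]
Each set in the support of this cocycle either avoids $v$ or has the form $W+u+v$ with $\nu(W)\ge k-1$. Hence the cocycle lies in $C(\cJ_k(G''))$, where $G''$ is obtained from $G'$ by deleting all edges at $v$ other than $uv$. It follows that $G''=G'$.

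\medskip
\noindent\textbf{Step 2: $G'$ is a star forest.}
In a component with at least three vertices, choose an edge $uv$ and a third vertex $w$ adjacent to $u$ or $v$. By \eqref{eq:injective} and Corollary \ref{cor:three}, one of $u,v,w$ is local. By Step 1, the component is a star.

\medskip
\noindent\textbf{Step 3: Conclusion.}
The normalized depth function of a forest is nonincreasing \cite{CFL}. Since $g_{G'}(k)<g_{G'}(k+1)$, we must have $\nu(G')=k$. So $G'$ has exactly $k$ stars. By Lemma \ref{lem:stars}, $G$ contains a star forest with $k+1$ stars covering $V(G')$. Then \eqref{eq:vertexdel} and \eqref{eq:minimal} give
\[
g_G(k+1)\le|V(G)|-|V(G')|\le g_G(k),
\]
a contradiction.
\end{proof}

\begin{Corollary}\label{cor:exceptions}
Let $G$ be a graph without isolated vertices and $1\le k\le\nu(G)$. Then $g_G$ becomes nonincreasing on $\{k,\dots,\nu(G)\}$ after omitting at most $g_G(k)$ exponents, all greater than $k$. In particular, $g_G(m)=0$ for $\mu(G)\le m\le\nu(G)$.
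\end{Corollary}

\begin{proof}
Repeated use of Theorem \ref{thm:envelope} gives $k=k_0<k_1<\dots<k_s=\nu(G)$ with
\[
k_{i+1}-k_i-1\le g_G(k_i)-g_G(k_{i+1}).
\]
Summing, we see that at most $g_G(k)$ exponents are skipped. For the last assertion, take $k=\mu(G)$.
\end{proof}

\section{Monotonicity of the normalized depth function}\label{sec:main}

This section contains the proof of our main result, which we state first.

\begin{Theorem}\label{thm:main}
Let $G$ be a graph without isolated vertices and $1\le k<\nu(G)$. If $g_G(k+1)>g_G(k)$, then $k+2\le\mu(G)\le2k-2$.
\end{Theorem}

Subsection \ref{sub:dom} produces a dominating set and uses it to bound $\mu(G)$. Subsection \ref{sub:hall} compares $G$ with the graphs $G-N[J]$ for independent sets $J$. The two parts are combined in Subsection \ref{sub:proof}.

\subsection{Dominating sets}\label{sub:dom}

\begin{Proposition}\label{prop:dominating}
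Let $k\ge1$ and $d_G(k+1)>p+2$. If $F$ is maximal under inclusion with $H^p(\cJ_k(G,F))\ne0$, then $F$ is a dominating set of $G$.
\end{Proposition}

\begin{proof}
Suppose that $v\notin N[F]$. By Lemma \ref{lem:vertex}, $v$ has a neighbor $u$ with $H^{p-2}(\cL_k(uv,F))\ne0$. If $v$ has another neighbor $w$, then $u,v,w\notin F$. Corollary \ref{cor:three} shows that $H^p(\cJ_k(G,F+x))\ne0$ for some $x\in\{u,v,w\}$, contrary to the maximality of $F$.

So $v$ is isolated in $G-u$, and $\cJ_k(G-u,F)$ is acyclic. By \eqref{eq:les}, we have $H^p(\cJ_k(G,F+u))\cong H^p(\cJ_k(G,F))$. This again contradicts the maximality of $F$.
\end{proof}

The next proof starts with P\'osa's construction \cite{Posa}.

\begin{Proposition}\label{prop:posa}
Let $G$ be a graph without isolated vertices, and let $F$ be a dominating set. Then there is an independent set $B\subseteq F$, covered by a matching of $G$, such that
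\[
\mu(G)\le\nu(F)+|B|.
\]
\end{Proposition}

\begin{proof}
If $G[F]$ has an edge, take a longest path in $G[F]$, and let $x_1$ be one of its ends. All neighbors of $x_1$ in $F$ lie on this path. Let $C_1$ be the vertex set of the segment from $x_1$ to its last neighbor. It is the vertex set of a cycle or of an edge. Repeat this in $F\setminus C_1$, and continue until no edge remains. We obtain
\[
F=C_1\sqcup\dots\sqcup C_c\sqcup F_0
\]
and vertices $x_i\in C_i$ such that $\{x_1,\dots,x_c\}\cup F_0$ is independent.

Consider the graph formed by the edges between $F_0$ and $V\setminus F$, together with their ends. Choose a spanning star forest $T$ of this graph, say with $s$ stars. Let $B$ consist of $x_1,\dots,x_c$ and one vertex of $F_0$ from each star. Then $B$ is independent, it is covered by a matching, and $|B|=c+s$.

Every vertex outside $V(T)\cup\bigcup C_i$ has a neighbor in some $C_i$. For a vertex outside $F$ this holds because $F$ is dominating, and for a vertex of $F_0$ because $G$ has no isolated vertices. Partition these vertices into sets $Q_i\subseteq N(C_i)$. We claim that, for $C=C_i$ and $Q=Q_i$, the graph $G[C\cup Q]$ has a linear cocycle of level at most $\lfloor|C|/2\rfloor+1$. For $Q=\emptyset$, a spanning star forest gives one. So let $Q\ne\emptyset$.

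\medskip
\noindent\textbf{Case 1.} Suppose that $|C|$ is odd. Then $C+q$ has a perfect matching for every $q\in Q$, and we take $e_C\ell_Q$.

\medskip
\noindent\textbf{Case 2.} Suppose that $|C|$ is even. Color the cycle or edge alternately, with classes $C'$ and $C''$. Write $Q=Q'\sqcup Q''$ with $Q'\subseteq N(C')$ and $Q''\subseteq N(C'')$. If both parts are nonempty, then $C+q'+q''$ has a perfect matching for all $q'\in Q'$ and $q''\in Q''$, and we take $e_C\ell_{Q'}\ell_{Q''}$. If, say, $Q''$ is empty, there is a spanning star forest whose set of centers is $C'$.

\medskip
Multiplying these cocycles and those of the stars of $T$ gives
\[
\mu(G)\le\sum_{i=1}^c\lfloor|C_i|/2\rfloor+c+s\le\nu(F)+|B|.\qedhere
\]
\end{proof}

\subsection{Independent sets and Hall's condition}\label{sub:hall}

We first bound $g_G$ from above in terms of the graph $G-N[J]$.

\begin{Lemma}\label{lem:face}
Let $J$ be an independent set and $R=G-N[J]$. If there is a matching of size $i\ge1$ between $J$ and $N(J)$, then
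\[
g_G(m+i)\le g_R(m)+|J|-i\qquad\text{for all } m\ge0.
\]
\end{Lemma}

\begin{proof}
Take a maximum matching between $J$ and $N(J)$, with ends $b_1,\dots,b_t\in J$. Every vertex of $N(J)$ is adjacent to some $b_j$. So $N(J)$ has a partition into $t$ nonempty sets, the $j$-th of which is contained in $N(b_j)$. Merge these into $i$ nonempty sets $Q_1,\dots,Q_i$. Every transversal of $Q_1,\dots,Q_i$ can be matched into $J$. Hence
\[
\lambda=e_J\ell_{Q_1}\cdots\ell_{Q_i}
\]
is a nonzero cocycle of $C(\cJ_i(G[N[J]],J))$. Since $J$ is independent, this complex vanishes in degrees below $|J|+i$. Thus $g_{G[N[J]]}(i)\le|J|-i$, and \eqref{eq:vertexdel} settles the case $m=0$.

For $m>\nu(R)$ there is nothing to prove, so let $1\le m\le\nu(R)$. By \eqref{eq:betti} and \eqref{eq:vertexdel}, after deleting some vertices of $R$ from both graphs, we may assume that $C(\cJ_m(R))$ has a cocycle $\omega$ of degree $d_R(m)$ with nonzero class. Then $\lambda\omega$ is a cocycle of $C(\cJ_{m+i}(G,J))$ of degree $d_R(m)+|J|+i$. It suffices to show that it is not a coboundary.

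Suppose that $\lambda\omega=\ell\sigma$ in this complex. Write $\sigma=\sum_{X\subseteq N(J)}e_Je_X\sigma_X$, where $\sigma_X$ involves only vertices of $R$. For $W\subseteq V(R)$, we have $\nu(J\cup X\cup W)\le|X|+\nu(W)$. Fix a transversal $A$ of $Q_1,\dots,Q_i$. Then $\sigma_A$ is supported on $\cJ_m(R)$, and each $\sigma_{A-a}$ with $a\in A$ is supported on $\cJ_{m+1}(R)$. Comparing coefficients of $e_Je_A$ gives
\[
\omega=\pm\ell_{V(R)}\sigma_A+\omega',\qquad\omega'=\sum_{a\in A}\pm\sigma_{A-a}.
\]
Here $\omega'$ is a cocycle, so $\omega'=\ell_{V(R)}\iota_w\omega'$ for any $w\in V(R)$. Since $\iota_w\omega'$ is supported on $\cJ_m(R)$, the class of $\omega$ is zero, a contradiction.
\end{proof}

The next result gives a bound in the opposite direction when $F$ contains a large independent set.

\begin{Proposition}\label{prop:hall}
Let $F\subsetneq V$ contain an independent set $B$ with $|B|=k\ge1$, and suppose that $H^p(\cJ_k(G,F))\ne0$. Then there are $J\subseteq B$ and $0\le a<|J|$ such that, with $R=G-N[J]$ and $m=k-1-a$,
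\[
p-2k\ge|J|-a-1+\min\{g_R(m),\ g_R(m+1)\}.
\]
\end{Proposition}

\begin{proof}
Let $\cM=\cJ_{k-1}(G,F)\setminus\cJ_k(G,F)$. Applying \eqref{eq:homotopy} with $w\notin F$, we see that the inclusion $\cJ_k(G,F)\subseteq\cJ_{k-1}(G,F)$ induces zero in cohomology. Hence $H^{p-1}(\cM)\ne0$.

\medskip
\noindent\textbf{Step 1: The strata.}
For $W\in\cM$ and $J\subseteq B$, put $\delta_W(J)=|J|-|N(J)\cap W|$. If $W\subseteq W'$ and $J,J'\subseteq B$, then
\begin{align*}
\delta_W(J\cup J')-\delta_W(J)&=|J'\setminus J|-|(N(J')\setminus N(J))\cap W|\\
&\ge|J'\setminus J|-|(N(J')\setminus N(J\cap J'))\cap W'|\\
&=\delta_{W'}(J')-\delta_{W'}(J\cap J').
\end{align*}
Taking $W=W'$ shows that $\delta_W$ has a unique largest maximizer $J(W)$. The general case shows that $W\subseteq W'$ implies $J(W')\subseteq J(W)$.

Call a pair $(J,A)$ \emph{admissible} if $J\subseteq B$, $F\cap N(J)\subseteq A\subseteq N(J)$, $|A|<|J|$, and $A$ can be matched into $J$. For $W\in\cM$, the pair $J=J(W)$, $A=W\cap N(J)$ is admissible. Indeed, $\nu(W)<|B|$, so Hall's theorem gives $|A|<|J|$. If some $A'\subseteq A$ had fewer than $|A'|$ neighbors in $J$, removing these neighbors from $J$ would increase $\delta_W$. So $A$ can be matched into $J$.

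Thus $\cM$ is the disjoint union, over the admissible pairs, of the convex families
\[
\cS(J,A)=\{W\in\cM: J(W)=J,\ W\cap N(J)=A\}.
\]
Order these strata by decreasing $|J|$ and then by increasing $|A|$. Enlarging $W$ never moves it to an earlier stratum. By \eqref{eq:les}, a convex union of strata therefore has $H^q=0$ whenever all its strata do.

\medskip
\noindent\textbf{Step 2: The blocks.}
For an admissible pair, put
\[
\cB(J,A)=\{W\in\cM:W\cap N(J)=A\}.
\]
Let $W\in\cB(J,A)$ and $J'\subseteq B$. A matching of $A$ into $J$ sends $A\setminus N(J')$ into $J\setminus J'$. Hence $\delta_W(J\cup J')\ge\delta_W(J')$, and so $J\subseteq J(W)$.

It follows that $\cB(J,A)$ is the union of the strata $\cS(J',A')$ with $J'\supseteq J$ and $A'\cap N(J)=A$. In this union, $\cS(J,A)$ is upward closed, and all other strata have $J'\supsetneq J$. We obtain an exact sequence
\[
H^{q-1}\big(\cB(J,A)\setminus\cS(J,A)\big)\to H^q(\cS(J,A))\to H^q(\cB(J,A)).
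\]
Suppose that every block had zero cohomology in all degrees $q\le p-1$. By descending induction on $|J|$, the same would hold for every stratum, and hence for $\cM$. Therefore $H^q(\cB(J,A))\ne0$ for some admissible pair and some $q\le p-1$.

\medskip
\noindent\textbf{Step 3: The cohomology of a block.}
For this pair, put $a=|A|$, $m=k-1-a$, $R=G-N[J]$ and $F'=F\cap V(R)$. For $W'\subseteq V(R)$, we have $\nu(J\cup A\cup W')=a+\nu(W')$. So $\cB(J,A)$ is obtained from $\cJ_m(R,F')\setminus\cJ_{m+1}(R,F')$ by adding $J\cup A$ to every member. By \eqref{eq:les},
\[
q-|J|-a\ge\min\{d_R(m),\ d_R(m+1)-1\}\ge2m+\min\{g_R(m),\ g_R(m+1)\}.
\]
Since $q\le p-1$ and $2m=2k-2-2a$, the assertion follows.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $g_G(k+1)>g_G(k)$. Then $g_G(k+1)>0$, so Corollary \ref{cor:exceptions} gives $\mu(G)\ge k+2$. We prove the upper bound by induction on $|V|$, for all $k$ simultaneously. Assume, for a contradiction, that $\mu(G)\ge2k-1$.

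Put $p=d_G(k)$, so that $p+2<d_G(k+1)\le|V|$. Choose $F$ maximal with $H^p(\cJ_k(G,F))\ne0$. Then $F\ne V$, because $|F|\le p$. Also $\nu(F)\le k-1$, since otherwise $\cJ_k(G,F)$ would consist of all supersets of $F$ and be acyclic.

By Proposition \ref{prop:dominating}, the set $F$ is dominating. Proposition \ref{prop:posa} gives an independent subset of $F$, covered by a matching of $G$, with at least $\mu(G)-\nu(F)\ge k$ elements. Let $B$ consist of $k$ of them. Take $J,a,m,R$ from Proposition \ref{prop:hall}, so that
\begin{equation}\label{eq:lower}
g_G(k)\ge|J|-a-1+\min\{g_R(m),\ g_R(m+1)\}.
\end{equation}
Since $J$ is covered by a matching and $|J|\ge a+1$, Lemma \ref{lem:face} with $i=a+1$ gives
\begin{equation}\label{eq:upper1}
g_G(k+1)\le g_R(m+1)+|J|-a-1.
\end{equation}
We claim that also
\begin{equation}\label{eq:upper2}
g_G(k+1)\le g_R(m)+|J|-a-1.
\end{equation}
Together, \eqref{eq:lower}, \eqref{eq:upper1} and \eqref{eq:upper2} give $g_G(k+1)\le g_G(k)$, which is the desired contradiction.

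To prove \eqref{eq:upper2}, let $Z$ be the set of isolated vertices of $R$. Put $J^+=J\cup Z$ and $R^\circ=R-Z$. Then $J^+$ is independent, $N(J^+)=N(J)$, $R^\circ=G-N[J^+]$ and $g_R=g_{R^\circ}+|Z|$. Let $t\ge a+1$ be the matching number of the bipartite graph between $J^+$ and $N(J)$.

\medskip
\noindent\textbf{Case 1.} Suppose that $t\ge a+2$. Lemma \ref{lem:face}, applied to $J^+$ with $i=a+2$, gives
\[
g_G(k+1)\le g_{R^\circ}(m)+|J^+|-a-2=g_R(m)+|J|-a-2.
\]

\noindent\textbf{Case 2.} Suppose that $t=a+1$. The bipartite graph above has no isolated vertices, so it has a spanning star forest with at most $t$ stars. Hence $\mu(G)\le t+\mu(R^\circ)$. Since $t=k-m\geq 1$ and $\mu(G)\ge\max\{k+2,2k-1\}$, we get
\[
\mu(R^\circ)\ge\max\{m+2,\ 2m-1\}.
\]
In particular, $m<\nu(R^\circ)$. If $m\ge1$, the induction hypothesis gives $g_{R^\circ}(m+1)\le g_{R^\circ}(m)$. For $m=0$ the same inequality holds, because $g_{R^\circ}(1)\le|V(R^\circ)|-2$. So $g_R(m+1)\le g_R(m)$, and \eqref{eq:upper2} follows from \eqref{eq:upper1}.
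\end{proof}

We end with consequences whose hypotheses can be read off from the graph.

\begin{Corollary}\label{cor:final}
Let $G$ be a graph with $n$ vertices, none of them isolated, and with maximum degree $\Delta$. Let $1\le k<\nu(G)$. Then $g_G(k+1)\le g_G(k)$ in each of the following cases:
\begin{enumerate}
\item $k\le3$;
\item no matching with at most $2k-2$ edges has a dominating vertex set;
\item $k<n/(4\Delta)+1$;
\item $G$ has a dominating set with at most five vertices.
\end{enumerate}
\end{Corollary}

\begin{proof}
Suppose that $g_G(k+1)>g_G(k)$, and put $\mu=\mu(G)$. Theorem \ref{thm:main} gives $k+2\le\mu\le2k-2$. Hence $k\ge4$ and $\mu\ge6$, which excludes (1).

Let $W$ be in the support of a linear cocycle $\omega$ of level $\mu$, and let $x\notin W$. The coefficient of $e_{W+x}$ in $\ell\omega$ is zero, so $W+x-y$ lies in the support of $\omega$ for some $y\in W$. Thus $x$ has a neighbor in $W$. So $W$ is the dominating vertex set of a $\mu$-matching, and $n\le2\mu\Delta\le4(k-1)\Delta$. This excludes (2) and (3).

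Finally, if $D$ is dominating, the edges meeting $D$ cover $V$. A minimal subcover is a spanning star forest with at most $|D|$ stars. Hence $|D|\ge\mu\ge6$, which excludes (4).
\end{proof}

\end{document}
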